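# Efficient Estimation in the Partial Functional Partially Linear Single-Index Model under Minimal Smoothness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider regression on a functional linear term, a linear term and a single-index term. Tang, Kong, Ruppert and Karunamuni proved asymptotic normality for the finite-dimensional parameters. They require a smooth slope function, well-spaced eigenvalues, a link with more than three derivatives, and a functional covariate that is mean independent of the index. We construct an asymptotically normal estimator that needs only a square integrable slope and one square integrable derivative of the link. The covariates may be dependent, and no condition is placed on the eigenvalues or on the smoothness of conditional means of the covariates. The estimator attains the semiparametric efficiency bound under heteroscedasticity of unknown form, and its tuning involves no smoothness parameter. One mixed moment condition is required, and we prove that its exponent cannot be lowered for any estimator. A second stage estimates each of the two unknown functions at its usual optimal rate, with no extra smoothness of the other.

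## 1. Introduction

Many studies record a curve for each subject together with several scalar measurements. These covariates are seldom unrelated: a brain imaging profile and a cognitive score, for instance, may reflect the same disease. A theory for regression on such data should allow for this dependence, and should rely as little as possible on smoothness that cannot be checked.

We study the *partial functional partially linear single-index model*
$$
Y=\int_{\mathcal T}a(t)X(t)\,dt+W^T\alpha_0+g(Z^T\beta_0)+\varepsilon. \tag{1.1}
$$
Here $X$ is a random element of $L_2(\mathcal T)$, $W\in\mathbb R^q$, and $Z\in\mathbb R^d$ with $d\ge2$. The slope $a$, the link $g$, the vector $\alpha_0$ and the unit vector $\beta_0$ are unknown.

Tang et al. [22] introduced this model and estimated it by principal components and profiled B-splines; see also Yu et al. [28]. The central result of [22] is the asymptotic normality of the estimator of $(\alpha_0,\beta_0)$. This is Theorem 3.2 of the arXiv version, whose numbering we follow. It assumes that $E(X\mid Z^T\beta)=0$, that $W$ is a smooth linear functional of $X$ plus a vector independent of $X$, and that $\varepsilon$ is independent of the covariates. It also requires convex eigenvalue decay, coefficients of $a$ of order $j^{-\gamma}$ with $\gamma>3/2$, and a link of smoothness $p>3$.

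Two submodels have larger literatures. Without the index term, (1.1) is the partial functional linear model of Shin [20], which extends the functional linear model analyzed by Hall and Horowitz [4]. Without the functional term, it is the partially linear single-index model
$$
Y=W^T\alpha_0+g(Z^T\beta_0)+\varepsilon. \tag{1.2}
$$
Efficient estimation in (1.2) or its special cases is treated in [8, 2, 13], and under heteroscedasticity by Ma and Zhu [14].

For the pure single-index model, the weakest smoothness condition we know of that gives efficiency without shape constraints is that of Kuchibhotla and Patra [9]. They assume $\int(g'')^2<\infty$, together with sub-Gaussian errors and smoothness of $E(Z\mid Z^T\beta=u)$ in $u$ and $\beta$. Kuchibhotla et al. [10] treat convex Lipschitz links. Rougher links have been handled under special designs [12] or at nonparametric rates [17]. Xu et al. [27] exploit independent errors, with a Gaussian design and a six times differentiable link.

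This paper has three contributions.

1. We prove asymptotic normality and efficiency in (1.1) when $a$ and $g'$ are merely square integrable (Theorem 3.2 and Corollary 3.1). The independence, eigenvalue and decay conditions above are all removed, and the errors need only a bounded conditional variance. To our knowledge this is new even for (1.2) and for the pure single-index model.
2. We show that our mixed moment condition has the best possible exponent (Theorem 3.3). With any smaller exponent, root-$n$ estimation can be impossible although the information is positive. Ritov and Bickel [15] found this phenomenon in other models.
3. We obtain the rates of [22] for the slope, the link and the prediction error with dependent covariates, for all $\gamma>1/2$ and $p\ge1$ (Theorem 3.4).

The closest work in method is that of Hirshberg and Wager [6] and Hirshberg et al. [5]. They show that ridge-type balancing, with a penalty of order $1/n$, estimates a *linear* functional of a regression function efficiently without smoothness of its Riesz representer. Our Lemma A.4 adapts that idea, and our moment condition corresponds to a Donsker condition in [6]. Those results do not cover $\beta_0$, because it enters nonlinearly and the nuisance space moves with it. Moreover, $g'$ can be estimated here at no guaranteed rate, so the usual one-step correction is not available. We resolve this by a contraction argument over a sequence of scales, based on Lemma A.3.

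Several other devices are borrowed. Hristache et al. [7] shrink a bandwidth while updating an index. Rounding a preliminary estimator goes back to Le Cam (see [24, Section 5.7]), the sample splitting to Schick [18], and weighting by a merely consistent variance estimate to Robinson [16]. Angle conditions like our Assumption 6 are used for additive models in [23, 26]. Rates for spectral cut-off without eigenvalue gaps are known in linear inverse regression [1].

Section 2 defines the estimators, Section 3 states the results, and Section 4 discusses their scope. The proofs are in the Appendix.

## 2. Multiscale profile estimation

Put $O=(X,W,Z)$, and let $(O_i,Y_i)$, $i=1,\dots,n$, be independent copies of $(O,Y)$, with $n$ even for simplicity. As in [22], $Z$ is bounded and the last coordinate of $\beta_0$ is positive. We rescale so that $|Z|\le1$. For $\eta\in\mathbb R^{d-1}$ write
$$
\beta(\eta)=\big(\eta^T,\sqrt{(1-|\eta|^2)_+}\big)^T,\qquad U_\eta=Z^T\beta(\eta),\qquad \dot U_\eta=\partial U_\eta/\partial\eta .
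$$
Then $\beta_0=\beta(\eta_0)$ with $|\eta_0|<1$, and the parameter of interest is $\theta_0=(\alpha_0,\eta_0)$. Set $U=U_{\eta_0}$ and $\dot U=\dot U_{\eta_0}$. Let $\mathcal B$ be a known compact subset of the closed unit ball that contains $\eta_0$; the whole ball is allowed.

Let $\mathcal G=H^1(\mathbb R)$, with $\|f\|^2=\frac12\int(f^2+f'^2)$. Its reproducing kernel is $e^{-|u-v|}$. A function on $[-1,1]$ is extended to $\mathbb R$ by $f(\pm1)e^{1-|u|}$. Let $\mathcal H=L_2(\mathcal T)\oplus\mathcal G$, and for $\nu=(b,f)\in\mathcal H$ put
$$
\nu_\eta=\langle b,X\rangle+f(U_\eta).
$$
We write $P_n$ for the average over the sample in use and $\|\cdot\|_n$ for the corresponding root mean square. The symbols $P$ and $\|\cdot\|_2$ denote their population versions, with estimated quantities held fixed.

The procedure uses the scales
$$
\rho_j=2^jn^{-1/2},\quad j=0,\dots,J,\qquad J=\lceil(\log_2n)/3\rceil,\qquad\bar\rho=\rho_J\asymp n^{-1/6}.
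$$
Split the sample into two halves. On the first half, let $\tilde\alpha$, $\tilde\nu=(\tilde a,\tilde g)$ and $\tilde\eta$ minimize
$$
P_n(Y-W^T\alpha-\nu_\eta)^2+\bar\rho^2(|\alpha|^2+\|\nu\|^2)\quad\text{over }\mathbb R^q\times\mathcal H\times\mathcal B. \tag{2.1}
$$
For fixed $\eta$ this is a ridge regression whose minimum value is continuous in $\eta$, so a minimizer exists. Put $\tilde\theta=(\tilde\alpha,\tilde\eta)$, $\tilde\mu=W^T\tilde\alpha+\tilde\nu_{\tilde\eta}$ and $\tilde\varepsilon=Y-\tilde\mu$. Define
$$
\tilde D=\Big(W^T,\ \frac{\tilde g(U_{\tilde\eta}+\bar\rho)-\tilde g(U_{\tilde\eta})}{\bar\rho}\,\dot U_{\tilde\eta}^T\Big)^T. \tag{2.2}
$$

The first half also supplies a weight function $\tilde w(O)$. One choice is $\tilde w\equiv1$. For efficient weights, fix nested finite partitions $\mathcal P_n$ of the covariate space, with $o(n)$ cells, that together generate its Borel $\sigma$-field. They exist by separability. On each cell let $\tilde\sigma^2$ be the average of the $\tilde\varepsilon_i^2$, or $1$ if the cell is empty. For constants $0<c_-<c_+$, put
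$$
\tilde w=\chi(\tilde\sigma^2),\qquad\chi(v)=1/\min\{\max(v,c_-),c_+\}. \tag{2.3}
$$

On the second half, given $(\eta,\rho)$, minimize
$$
P_n\tilde w\,(Y-\tilde D^Tt-\nu_\eta)^2+\rho^2\|\nu\|^2\quad\text{over }t\in\mathbb R^{q+d-1},\ \nu\in\mathcal H,
$$
and set $T(\eta,\rho)=(0,\eta)+\hat t$. Profiling out $\nu$ gives a closed form. Let $\mathbf G_\eta$ be the matrix with entries $\langle X_i,X_l\rangle+e^{-|U_{\eta i}-U_{\eta l}|}$, let $\mathbf w=\operatorname{diag}\{\tilde w(O_i)\}$, and put
$$
M=\Big(I+\frac{2}{n\rho^2}\mathbf G_\eta\mathbf w\Big)^{-1},\qquad\hat h=M\tilde D,\qquad\hat\Omega=P_n\tilde w\hat h\tilde D^T.
$$
Here $M$ acts on the sample values of each coordinate of $\tilde D$. Then
$$
T(\eta,\rho)=(0,\eta)+\hat\Omega^{-1}P_n\tilde w\hat hY. \tag{2.4}
$$
Undefined expressions may be given any value, since the proofs show that they occur with probability tending to zero. The estimator is computed as follows.

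**Step 1.** Compute $\tilde\eta$, $\tilde D$ and $\tilde w$ from the first half.

**Step 2.** Let $\eta^{(J)}$ be a point of $\rho_J\mathbb Z^{d-1}$ nearest to $\tilde\eta$.

**Step 3.** For $j=J,\dots,0$, compute $\theta^{(j)}=T(\eta^{(j)},\rho_j)$ from the second half. If $j\ge1$, let $\eta^{(j-1)}$ be a point of $\rho_{j-1}\mathbb Z^{d-1}$ nearest to the index part of $\theta^{(j)}$.

**Step 4.** Exchange the halves and repeat. Let $\hat\theta=(\hat\alpha,\hat\eta)$ be the average of the two values of $\theta^{(0)}$.

To estimate the covariance, take $\hat h$ and $\hat\Omega$ from the iteration $j=0$. Let $\bar h$ be the projection of $\hat h$ onto the Euclidean ball of radius $1/\bar\rho$. Put $\hat\Sigma=P_n\tilde w^2\tilde\varepsilon^2\bar h\bar h^T$, where $\tilde\varepsilon$ is now the residual from fitting (2.1) to the half being averaged over. Let $\hat V$ be the mean of $\hat\Omega^{-1}\hat\Sigma\hat\Omega^{-1}$ over the two halves.

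The functions $a$ and $g$ are estimated in a second stage from the whole sample. Round $\hat\eta$ to a nearest point $\check\eta$ of $n^{-1/2}\mathbb Z^{d-1}$, and consider
$$
\min_{\nu\in\mathcal V}\ P_n(Y-W^T\hat\alpha-\nu_{\check\eta})^2+\tau\|\nu\|^2. \tag{2.5}
$$
Let $\hat{\mathcal A}_\lambda$ be the span of the eigenfunctions of $\hat K=P_nX\otimes X$ with eigenvalues at least $\lambda$. The estimator $\hat a$ is the first component of the solution for $\mathcal V=\hat{\mathcal A}_\lambda\oplus\mathcal G$. Let $\mathcal S_k$ be a space of splines on $k$ equal subintervals of $[-1,1]$. The estimator $\hat g$ is the second component of the solution for $\mathcal V=L_2(\mathcal T)\oplus\mathcal S_k$.

**Remark 2.1.** An update at scale $\rho$ has bias $o_p(\rho)$, provided that it starts within $O(\rho)$ of $\eta_0$. Halving the scale preserves this requirement until $\rho=n^{-1/2}$ is reached. The derivative in (2.2) is never updated, and only its consistency is used.

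## 3. Asymptotic properties

Write $\mu_0=E(Y\mid O)$ and $\sigma^2=E(\varepsilon^2\mid O)$. The cases $X\equiv0$ and $q=0$ are allowed.

**Assumption 1.** $E\|X\|^2+E|W|^2<\infty$, $E(\varepsilon\mid O)=0$, and $\sigma^2$ is bounded.

**Assumption 2.** $a\in L_2(\mathcal T)$, and $g$ is absolutely continuous on $[-1,1]$ with $\int_{-1}^1g'^2<\infty$.

**Assumption 3.** The true index $U$ has a bounded density.

**Assumption 4.** If $\eta\in\mathcal B$, $\nu=(b,f)\in\mathcal H$ and $W^T\alpha+\nu_\eta=\mu_0$ almost surely, then $(\alpha,\eta)=\theta_0$ and $f(U)-g(U)$ is almost surely constant.

Let $w(O)$ be a function bounded away from zero and infinity. Let $\Pi$ be the orthogonal projection in $L_2(w\,dP)$ onto the closure of $\{\nu_{\eta_0}:\nu\in\mathcal H\}$. Define
$$
D=\big(W^T,\ g'(U)\dot U^T\big)^T,\quad h=D-\Pi D,\quad\Omega=E(whh^T),\quad\Sigma=E(w^2\sigma^2hh^T).
$$

**Assumption 5.** $\Omega$ is nonsingular and $E(|h|^2\|X\|^2)<\infty$.

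Assumption 4 is identifiability. If the density of $U$ is also bounded below on an interval that supports it, the integrability of $g'$ on that interval is equivalent to $Eg'(U)^2<\infty$. The moment condition in Assumption 5 is automatic when $\|X\|$ is bounded, and in particular in model (1.2).

**Remark 3.1.** Suppose that $Z$ has a positive density on an open convex set of probability one, that $g(U)$ is not constant, and that for some $c>0$
$$
E\operatorname{var}(\langle b,X\rangle+W^T\alpha\mid Z)\ge c\,(E\langle b,X\rangle^2+|\alpha|^2)\quad\text{for all }b,\alpha .
$$
Then Assumption 4 holds and $\Omega$ is nonsingular. Indeed, the inequality reduces both claims to the pure single-index model. There, an identity $f(z^T\beta)=g(z^T\beta_0)$ with $\beta\ne\pm\beta_0$ would make $g$ locally constant. Also, for $t\neq0$ the variable $\dot U^Tt$ is nondegenerate given $U$, so $g'(U)\dot U^Tt$ is not a function of $U$.

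We first record the properties of the preliminary fit.

**Theorem 3.1.** *Under Assumptions 1 to 5,*
$$
\tilde\theta-\theta_0=o_p(\bar\rho),\qquad\|\tilde\mu-\mu_0\|_n=o_p(\bar\rho),\qquad\|\tilde D-D\|_2=o_p(1),
$$
*where $\|\cdot\|_n$ refers to the half used in (2.1). The weights (2.3) satisfy $\|\tilde w-\chi(\sigma^2)\|_2=o_p(1)$.*

The next theorem is the main result.

**Theorem 3.2.** *Suppose that Assumptions 1 to 5 hold. Let $\tilde w$ take values in a fixed compact subset of $(0,\infty)$, with $\|\tilde w-w\|_2=o_p(1)$. Then*
$$
\sqrt n(\hat\theta-\theta_0)=\Omega^{-1}\frac1{\sqrt n}\sum_{i=1}^nw(O_i)h(O_i)\varepsilon_i+o_p(1)\ \to_d\ N(0,\Omega^{-1}\Sigma\Omega^{-1}), \tag{3.1}
$$
*and $\hat V\to\Omega^{-1}\Sigma\Omega^{-1}$ in probability.*

The theorem applies in particular to $\tilde w=w\equiv1$. Since $\Sigma=\Omega$ when $w=\sigma^{-2}$, the two theorems give the following.

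**Corollary 3.1.** *Suppose that $c_-\le\sigma^2\le c_+$ and that Assumptions 1 to 5 hold with $w=\sigma^{-2}$. With the weights (2.3),*
$$
\sqrt n(\hat\theta-\theta_0)\to_dN(0,\Omega^{-1}).
$$

This covariance is the efficiency bound for the conditional mean model, in the form given by Chamberlain [3]. No continuity of $\sigma^2$ is required.

**Remark 3.2.** In the setting of [22], $W$ is a linear functional of $X$ plus a vector $V$ independent of $X$, and $E(X\mid U_\eta)=0$. Differentiating $E\{Xg(U_\eta)\}=0$ shows that $g'(U)\dot U$ is uncorrelated with $X$. Hence, for $w\equiv1$,
$$
h=\big(V-E(V\mid U),\ g'(U)\{\dot U-E(\dot U\mid U)\}\big).
$$
The fourth moments assumed in [22] then give $E(|h|^2\|X\|^2)<\infty$. The limit in (3.1) becomes $N(0,\sigma^2\Omega^{-1})$, and the matrix $\Omega_0$ of [22] is a spline approximation to $\Omega$.

We next show that neither the covariance in Corollary 3.1 nor the exponent in Assumption 5 can be improved. Call an estimator *regular* if it is regular at $t=0$, in the sense of [24, Section 8.5], in every submodel
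$$
t\mapsto\Big(\theta_0+t,\ (a,g)-\sum_lt_l\pi_l\Big),\qquad\pi_1,\dots,\pi_{q+d-1}\in\mathcal H. \tag{3.2}
$$
Part (i) below is a standard consequence of the convolution theorem.

**Theorem 3.3.** *(i) Suppose that Assumptions 1 to 4 hold, that $\varepsilon$ is normal given $O$ with $\sigma^2$ bounded away from zero, and that $w=\sigma^{-2}$. If a regular estimator exists, then $\Omega$ is nonsingular and the limit law of the estimator has $N(0,\Omega^{-1})$ as a convolution factor. Under the conditions of Corollary 3.1, $\hat\theta$ is regular.*

*(ii) Let $2\le r<4$, $q=1$, $\beta_0=(0,1)^T$, $g(u)=u$ and $w\equiv1$, and let the errors be standard normal and independent of $O$. There is a law of $O$ with the following two properties.*

- *For every $(\alpha_0,a)$, Assumptions 1 to 4 hold, $\Omega$ is nonsingular, and*
$$
E\{|W|^r+\|X\|^r+(|h|\,\|X\|)^{r/2}\}<\infty .
$$
- *For every sequence of estimators $\check\alpha_n$, there is a fixed $(\alpha_0,a)$ at which $n^s(\check\alpha_n-\alpha_0)$ fails to be bounded in probability for every $s>1-2/r$, and in particular for $s=1/2$.*

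We turn to the two functions. Let $(\lambda_j,\phi_j)$ be the eigenpairs of $K=E(X\otimes X)$, and put $\xi_j=\langle X,\phi_j\rangle$.

**Assumption 6.** $EX=0$, and there are constants $\varrho<1$ and $C$ such that, for all $b$, $f$ and $j$,
$$
|E\langle b,X\rangle f(U)|\le\varrho\|\langle b,X\rangle\|_2\|f(U)\|_2,\qquad E\langle b,X\rangle^4\le C(E\langle b,X\rangle^2)^2,\qquad E(\xi_j^2\mid U)\le C\lambda_j.
$$

Assumption 1 of [22] implies this with $\varrho=0$.

**Theorem 3.4.** *Suppose that Assumption 6 and the conditions of Theorem 3.2 hold.*

*(i) Let $\lambda_j\asymp j^{-\delta}$ with $\delta>1$, and let $a=\sum_ja_j\phi_j$ with $|a_j|\le Cj^{-\gamma}$, $\gamma>1/2$. Put $m=n^{1/(\delta+2\gamma)}$, and compute $\hat a$ with $\lambda=m^{-\delta}$ and $\tau=m/n$. Then*
$$
\|\hat a-a\|^2=O_p\big(n^{-(2\gamma-1)/(\delta+2\gamma)}\big),\qquad\|\langle\hat a-a,X\rangle\|_2^2=O_p\big(n^{-(\delta+2\gamma-1)/(\delta+2\gamma)}\big).
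$$

*(ii) Let $g^{(s)}$ be Hölder continuous on $[-1,1]$ with exponent $\varsigma\in(0,1]$, where $p=s+\varsigma\ge1$. Compute $\hat g$ with splines of degree $s+1$, $k\asymp n^{1/(2p+1)}$ and $\tau=k/n$. Then*
$$
\|\hat g(U)-g(U)\|_2^2=O_p\big(n^{-2p/(2p+1)}\big).
$$

*(iii) Under the conditions of both (i) and (ii),*
$$
\|\langle\hat a,X\rangle+W^T\hat\alpha+\hat g(U_{\check\eta})-\mu_0\|_2^2=O_p\big(n^{-(\delta+2\gamma-1)/(\delta+2\gamma)}+n^{-2p/(2p+1)}\big).
$$

**Remark 3.3.** The rates for $\|\hat a-a\|^2$ and for $\hat g$ have the minimax exponents found by Hall and Horowitz [4] and Stone [21] in models with a single component. Part (i) needs only Assumption 2 for $g$, and part (ii) needs only $a\in L_2(\mathcal T)$. The prediction result of [22] requires $1/(2p)<(\gamma-2)/\{3(\delta+2\gamma)\}$, whereas (iii) imposes no relation among $p$, $\gamma$ and $\delta$.

## 4. Summarizing remarks

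Efficient estimation of $(\alpha_0,\beta_0)$ in model (1.1) needs no smoothness of the slope, no spectral structure, and no independence among the covariates. For the link, it needs only the derivative that appears in the information matrix. What can prevent root-$n$ estimation despite positive information is the joint tail of $h$ and $X$, and Theorems 3.2 and 3.3 locate the critical moment exactly.

The results are pointwise in the underlying distribution, and they assume bounded $Z$ and fully observed curves. Efficiency refers to the conditional mean model. If the errors are known to be independent of the covariates and are not normal, their density carries further information [27], which we do not use. Step 1 requires a global minimization in $d-1$ variables, and the second stage is tuned with known smoothness. We have not studied the procedure by simulation or on real data.

## Appendix: Proofs

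Throughout, $C$ is a generic constant, $\nu_0=(a,g)$, and vector-valued functions are treated one coordinate at a time. Suprema are understood in outer probability where necessary. Assumptions 1 to 4 are in force in all lemmas.

Put $\Phi_\eta=(X,e^{-|U_\eta-\cdot|})\in\mathcal H$. Then
$$
\nu_\eta=\langle\nu,\Phi_\eta\rangle,\qquad\|\Phi_\eta\|^2=1+\|X\|^2,\qquad\|\Phi_\eta-\Phi_{\eta'}\|^2\le2|\beta(\eta)-\beta(\eta')|. \tag{A.1}
$$
If $\nu=(b,f)$ and $\nu_{\eta_0}=0$ a.s., Assumption 4 applied to $\nu_0+\nu$ shows that $f(U)$ is a.s. constant. The derivative $f'$ vanishes almost everywhere on a level set of $f$, and $U$ has a density. Therefore
$$
\nu_{\eta_0}=0\text{ a.s.}\quad\Longrightarrow\quad f'(U)=0\text{ a.s.} \tag{A.2}
$$

Let $f^\sharp$ be the uncentered Hardy–Littlewood maximal function of $f'$, so that $|f(u+s)-f(u)|\le|s|f^\sharp(u)$. Define
$$
F_x=\sup_{0<|s|\le x}\Big|\frac{g(U+s)-g(U)}s-g'(U)\Big|,\qquad r_\eta=g(U_\eta)-g(U)-g'(U)\dot U^T(\eta-\eta_0).
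$$

**Lemma A.1.** *(i) For $f\in\mathcal G$ and $\eta$ near $\eta_0$,*
$$
\|f^\sharp(U)\|_2\le C\|f\|,\qquad\|f(U_\eta)-f(U)\|_2\le C|\eta-\eta_0|\,\|f\|.
$$
*Moreover, $\|F_x\|_2\to0$ as $x\to0$. For any $x_n\to0$, uniformly in $|\eta-\eta_0|\le x_n$, we have $\|r_\eta\|_2=o(|\eta-\eta_0|)$ and $\|r_\eta\|_n=o_p(|\eta-\eta_0|)$.*

*(ii) Let $f_k\to f$ weakly in $\mathcal G$, $x_k=|\eta_k-\eta_0|\to0$ and $(\eta_k-\eta_0)/x_k\to v$. For every $\zeta\in L_2(P)$,*
$$
x_k^{-1}E\zeta\{f_k(U_{\eta_k})-f_k(U)\}\to E\zeta f'(U)\dot U^Tv.
$$

**Proof.** (i) The maximal operator is bounded on $L_2(\mathbb R)$, and $U$ has a bounded density. This gives the first bound. The second follows from $|U_\eta-U|\le C|\eta-\eta_0|$. Almost surely $F_x\le2g^\sharp(U)$ and $F_x\to0$, so $\|F_x\|_2\to0$. Finally,
$$
|r_\eta|\le C|\eta-\eta_0|\{F_{Cx_n}+x_n|g'(U)|\}\qquad(|\eta-\eta_0|\le x_n).
$$
The term in braces does not depend on $\eta$ and tends to zero in $L_2(P)$. Markov's inequality gives the empirical statement.

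(ii) Write $U_{\eta_k}=U+x_kS_k$, so that $S_k\to S=\dot U^Tv$ uniformly. Given $\epsilon\in(0,1)$, choose a simple random variable $S'=\sum_ls_l1_{A_l}$, with $(A_l)$ a finite partition, such that $|S_k-S'|\le\epsilon$ for large $k$. By the Cauchy–Schwarz inequality,
$$
E|f_k(U+x_kS_k)-f_k(U+x_kS')|^2\le\epsilon x_k\int_{|t|\le Cx_k}Ef_k'(U+t)^2\,dt\le C\epsilon x_k^2 .
$$
Thus replacing $S_k$ by $S'$ changes the quantity of interest by at most $C\sqrt\epsilon$.

Let $q_l(u)$ be $E(\zeta1_{A_l}\mid U=u)$ times the density of $U$. Then $q_l\in L_2(\mathbb R)$, and
$$
x_k^{-1}E\zeta1_{A_l}\{f_k(U+x_ks_l)-f_k(U)\}=\int f_k'(u)\int_0^{s_l}q_l(u-x_kt)\,dt\,du .
$$
The inner integral converges to $s_lq_l$ strongly in $L_2(\mathbb R)$, and $f_k'\to f'$ weakly. Summing over $l$ gives the limit $E\zeta f'(U)S'$, which is within $C\epsilon$ of $E\zeta f'(U)S$. Let $\epsilon\to0$. ∎

**Lemma A.2.** *Let $E\zeta^2(1+\|X\|^2)<\infty$.*

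*(i) The supremum of $|(P_n-P)\zeta\nu_\eta|$ over $|\eta|\le1$ and $\|\nu\|\le1$ is $O_p(n^{-1/2})$.*

*(ii) If $\epsilon_n\to0$, the same supremum restricted to $|\eta-\eta_0|\le\epsilon_n$ and $\|\nu_{\eta_0}\|_2\le\epsilon_n$ is $o_p(n^{-1/2})$.*

*(iii) $(P_n-P)(W^T\alpha+\nu_\eta-c\mu_0)^2=o_p(1)$, uniformly over $|\eta|\le1$ and bounded $(\alpha,\nu,c)$.*

**Proof.** Half-spaces $H$ form a VC class, so $\{\zeta1_H(Z)\}$ is a Donsker class [25, Theorems 2.5.2 and 2.6.7, Lemma 2.6.18]. Also,
$$
f(U_\eta)=f(-1)+\int_{-1}^1f'(t)1(U_\eta>t)\,dt. \tag{A.3}
$$
These facts and the bound $E\|(P_n-P)\zeta X\|^2\le C/n$ prove (i).

For (ii), (A.3) gives
$$
|(P_n-P)\zeta(\nu_\eta-\nu_{\eta_0})|\le C\sup_t\big|(P_n-P)\zeta\{1(U_\eta>t)-1(U>t)\}\big|.
$$
The functions on the right have second moment at most $\sup_tE\zeta^21(|U-t|\le C\epsilon_n)$, which tends to zero. By asymptotic equicontinuity, the right side is uniformly $o_p(n^{-1/2})$.

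Next let $(s_l,e_l)$ be the eigenpairs of $E(\Phi_{\eta_0}\otimes\Phi_{\eta_0})$ with $s_l>0$. Almost surely $\Phi_{\eta_0}$ lies in the closed span of the $e_l$. The constraints on $\nu$ imply $\sum_l(1+s_l/\epsilon_n^2)\langle\nu,e_l\rangle^2\le2$. By the Cauchy–Schwarz inequality and dominated convergence,
$$
nE\sup_\nu|(P_n-P)\zeta\nu_{\eta_0}|^2\le C\sum_l\frac{E\zeta^2\langle\Phi_{\eta_0},e_l\rangle^2}{1+s_l/\epsilon_n^2}\to0 .
$$

For (iii), fix $\eta$ and apply the law of large numbers in Hilbert–Schmidt norm to $\Psi\otimes\Psi$, where $\Psi=(W,\Phi_\eta,\mu_0)$. A finite net and (A.1) give uniformity in $\eta$. ∎

**Proof of Theorem 3.1.** In this proof only, replace $\nu_0$ by the element of least norm in the closed affine set $\{\nu:\nu_{\eta_0}=\mu_0-W^T\alpha_0\text{ a.s.}\}$. By (A.2), this does not change $D$. Write $\psi=(\alpha,\nu)$ and $\mu_{\psi,\eta}=W^T\alpha+\nu_\eta$.

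Lemma A.2(i) with $\zeta=\varepsilon$, together with $P_n\varepsilon W=O_p(n^{-1/2})$, gives $|P_n\varepsilon\mu_{\psi,\eta}|\le O_p(n^{-1/2})\|\psi\|$ uniformly. Compare (2.1) at its minimizer and at the truth. Since $n^{-1/2}=o(\bar\rho^2)$,
$$
\bar\rho^{-2}\|\tilde\mu-\mu_0\|_n^2+\|\tilde\psi\|^2\le\|\psi_0\|^2+o_p(1)(1+\|\tilde\psi\|). \tag{A.4}
$$
Hence $\|\tilde\psi\|\le\|\psi_0\|+o_p(1)$, and $\|\tilde\mu-\mu_0\|_2=o_p(1)$ by Lemma A.2(iii).

Consider any deterministic sequence with $\eta_k\in\mathcal B$, $\limsup\|\psi_k\|\le\|\psi_0\|$ and $\|\mu_{\psi_k,\eta_k}-\mu_0\|_2\to0$. Every subsequence has a further subsequence along which $\eta_k\to\eta$ and $\psi_k\to\psi$ weakly. By (A.1), $\mu_{\psi_k,\eta_k}\to\mu_{\psi,\eta}$ pointwise, so $\mu_{\psi,\eta}=\mu_0$ a.s. Assumption 4 and the minimality of $\|\nu_0\|$ give $\eta=\eta_0$ and $\psi=\psi_0$. The bound on the norms then makes the convergence strong. It follows that
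$$
|\tilde\theta-\theta_0|+\|\tilde\nu-\nu_0\|=o_p(1).
$$
Returning to (A.4), we obtain $\|\tilde\mu-\mu_0\|_n=o_p(\bar\rho)$.

Now multiply the identity
$$
\tilde\mu-\mu_0=D^T(\tilde\theta-\theta_0)+r_{\tilde\eta}+(\tilde\nu-\nu_0)_{\tilde\eta}
$$
by $wh$ and average. We have $P_nwhD^T=\Omega+o_p(1)$, and $Pwh\nu_{\eta_0}=0$ for every $\nu$. By Lemmas A.1(i) and A.2(i), the last term contributes $O_p(n^{-1/2})+O(|\tilde\eta-\eta_0|\,\|\tilde\nu-\nu_0\|)$, and the middle term contributes $o_p(|\tilde\eta-\eta_0|)$. Thus
$$
o_p(\bar\rho)=\Omega(\tilde\theta-\theta_0)+o_p(|\tilde\theta-\theta_0|)+O_p(n^{-1/2}),
$$
which gives $\tilde\theta-\theta_0=o_p(\bar\rho)$.

With probability tending to one, $|\beta(\tilde\eta)-\beta_0|\le\bar\rho$. The difference quotient in (2.2) then differs from $g'(U)$ by at most $3F_{2\bar\rho}+3(\tilde g-g)^\sharp(U)$. Lemma A.1(i) yields $\|\tilde D-D\|_2=o_p(1)$.

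For the weights, put $\sigma_n^2=E(\sigma^2\mid\mathcal P_n)$. On a cell $A$,
$$
P_n(A)(\tilde\sigma^2-\sigma_n^2)=P_n(\tilde\varepsilon^2-\varepsilon^2)1_A+(P_n-P)\varepsilon^21_A-\sigma_n^2(P_n-P)1_A.
$$
Since $\chi$ is bounded and Lipschitz,
$$
P|\tilde w-\chi(\sigma_n^2)|\le CP_n|\tilde\varepsilon^2-\varepsilon^2|+C\sum_A\big\{|(P_n-P)\varepsilon^21_A|+|(P_n-P)1_A|\big\}.
$$
The first term is $o_p(1)$. For any $\zeta$, the expectation of $\sum_A|(P_n-P)\zeta1_A|$ is bounded both by $C\|\zeta\|_2(|\mathcal P_n|/n)^{1/2}$ and by $2E|\zeta|$. By truncation it tends to zero for every integrable $\zeta$. Martingale convergence gives $\sigma_n^2\to\sigma^2$ in $L_1(P)$. As the weights are bounded, the last assertion follows. ∎

For a fixed $L>0$, let
$$
\mathcal R_n=\{(\eta,\rho):n^{-1/2}\le\rho\le\bar\rho,\ |\eta-\eta_0|\le L\rho\}.
$$

**Lemma A.3.** *Under Assumption 5,*
$$
\sup_{(\eta,\rho)\in\mathcal R_n}\ \sup_{\nu\ne0}\ \frac{|P_nwh\nu_\eta|}{\|\nu_\eta\|_n+\rho\|\nu\|}=o_p(1).
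$$

**Proof.** Scale $\nu=(b,f)$ so that the denominator equals $\rho$. Then $\|\nu\|\le1$ and $\|\nu_\eta\|_n\le\bar\rho$. By Lemmas A.2(iii) and A.1(i), there is a deterministic $\epsilon_n\to0$, with $\epsilon_n\ge L\bar\rho$, such that with probability tending to one all these $\nu$ satisfy $\|\nu_{\eta_0}\|_2\le\epsilon_n$. Since $Pwh\nu_{\eta_0}=0$,
$$
P_nwh\nu_\eta=(P_n-P)wh\nu_\eta+Pwh\{f(U_\eta)-f(U)\}.
$$
The first term is uniformly $o_p(n^{-1/2})$ by Lemma A.2(ii), and $n^{-1/2}\le\rho$.

It remains to show that the second term is $o(|\eta-\eta_0|)$, uniformly over $\|\nu\|\le1$, $\|\nu_{\eta_0}\|_2\le\epsilon_n$ and $|\eta-\eta_0|\le\epsilon_n$. Suppose not. Then there are $c>0$, $\eta_k\to\eta_0$, and $\nu_k=(b_k,f_k)$ in the unit ball with $\|(\nu_k)_{\eta_0}\|_2\to0$, such that
$$
|Pwh\{f_k(U_{\eta_k})-f_k(U)\}|>c|\eta_k-\eta_0|.
$$
Pass to a subsequence along which the direction of $\eta_k-\eta_0$ converges and $\nu_k\to\nu=(b,f)$ weakly. Then $\nu_{\eta_0}=0$ a.s., so $f'(U)=0$ a.s. by (A.2). This contradicts Lemma A.1(ii). ∎

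**Lemma A.4.** *Under the conditions of Theorem 3.2, uniformly on $\mathcal R_n$,*
$$
\|\hat h-h\|_n+\|\tilde w\hat h-wh\|_n=o_p(1),\qquad\hat\Omega=\Omega+o_p(1),\qquad P_n\tilde w\hat h\,(\nu_0)_\eta=o_p(\rho).
$$

**Proof.** On the second half, put $[u,v]=P_n\tilde wuv$ and $\|v\|_*^2=[v,v]$. This norm is equivalent to $\|\cdot\|_n$ with fixed constants. The operator $M$ is self-adjoint for $[\cdot,\cdot]$, and $0\preceq M\preceq I$. The ridge normal equations give
$$
[v,Mv]=\min_\nu\{\|v-\nu_\eta\|_*^2+\rho^2\|\nu\|^2\}. \tag{A.5}
$$
They also show that the minimizer $\hat\nu$ satisfies
$$
Mv=v-\hat\nu_\eta,\qquad\|\hat\nu_\eta\|_*^2+\rho^2\|\hat\nu\|^2=[v,\hat\nu_\eta]. \tag{A.6}
$$

Let $h^\dagger=wh/\tilde w$, so that $[h^\dagger,\nu_\eta]=P_nwh\nu_\eta$. Truncating $h$ shows that $\|(\tilde w-w)h\|_2=o_p(1)$. Theorem 3.1 and Markov's inequality, applied conditionally on the first half, then give
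$$
\|h^\dagger-h\|_n+\|\tilde D-D\|_n=o_p(1). \tag{A.7}
$$
By (A.6) with $v=h^\dagger$ and Lemma A.3, $\|(I-M)h^\dagger\|_*=o_p(1)$.

Put $e=\tilde D-h^\dagger$. Given $\epsilon>0$, choose a fixed $\pi\in\mathcal H$ with $\|\Pi D-\pi_{\eta_0}\|_2\le\epsilon$. By (A.5), (A.7), (A.1) and the law of large numbers,
$$
[e,Me]^{1/2}\le\|e-\pi_\eta\|_*+\bar\rho\|\pi\|\le C\epsilon+o_p(1).
$$
Hence $\|Me\|_*^2\le[e,Me]=o_p(1)$. Since $\hat h-h^\dagger=Me-(I-M)h^\dagger$, the first assertion follows. The second follows from the first, (A.7) and $E(whD^T)=\Omega$.

Finally, take $v=(\nu_0)_\eta$, with minimizer $\hat\nu$. By (A.5),
$$
\|Mv\|_*^2+\rho^2\|\hat\nu\|^2=[v,Mv]\le\rho^2\|\nu_0\|^2 .
$$
Thus $Mv=(\nu_0-\hat\nu)_\eta$, with $\|Mv\|_n+\rho\|\nu_0-\hat\nu\|\le C\rho$. Now write
$$
[\hat h,v]=[e,Mv]+[h^\dagger,(\nu_0-\hat\nu)_\eta].
$$
The first term is at most $[e,Me]^{1/2}[v,Mv]^{1/2}=o_p(\rho)$ in absolute value. The second is $o_p(\rho)$ by Lemma A.3. ∎

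**Proof of Theorem 3.2.** Work on the second half. Let $D_2$ and $\tilde D_2$ be the index blocks of $D$ and $\tilde D$. Then
$$
Y=\tilde D^T\{\theta_0-(0,\eta)\}+(\nu_0)_\eta+R_\eta+\varepsilon,\qquad R_\eta=(\tilde D_2-D_2)^T(\eta-\eta_0)-r_\eta .
$$
By (A.7) and Lemma A.1(i), $\|R_\eta\|_n=o_p(\rho)$ uniformly on $\mathcal R_n$. Substituting into (2.4) and using Lemma A.4 gives, uniformly on $\mathcal R_n$,
$$
T(\eta,\rho)-\theta_0=\hat\Omega^{-1}P_n\tilde w\hat h\varepsilon+o_p(\rho). \tag{A.8}
$$

Let $\mathcal R_n^\circ$ consist of the pairs $(\eta,\rho_j)\in\mathcal R_n$ with $0\le j\le J$ and $\eta\in\rho_j\mathbb Z^{d-1}$. This set is nonrandom and has at most $(2L+1)^{d-1}$ points at each scale. Let $\mathcal F$ be generated by the first half and the covariates of the second half. For each pair, $\tilde w\hat h$ is $\mathcal F$-measurable. Put $\kappa_n=\max_{\mathcal R_n^\circ}\|\tilde w\hat h-wh\|_n$, which is $o_p(1)$. Then
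$$
E\Big[\sum_{(\eta,\rho)\in\mathcal R_n^\circ}\rho^{-2}\,|P_n(\tilde w\hat h-wh)\varepsilon|^2\ \Big|\ \mathcal F\Big]\le C\kappa_n^2(2L+1)^{d-1}\sum_{j\ge0}4^{-j}=o_p(1).
$$
Put $S_n=\Omega^{-1}P_nwh\varepsilon$, which is $O_p(n^{-1/2})$. The last display and (A.8) show that, for every fixed $L$,
$$
\Xi_n:=\max_{(\eta,\rho)\in\mathcal R_n^\circ}\rho^{-1}|T(\eta,\rho)-\theta_0-S_n|=o_p(1). \tag{A.9}
$$

Given $\epsilon>0$, choose $A$ such that $|S_n|\le An^{-1/2}$ with probability at least $1-\epsilon$, and take $L=A+2+\sqrt d$. For large $n$, the event
$$
\{|S_n|\le An^{-1/2},\quad\Xi_n\le1,\quad|\tilde\eta-\eta_0|\le\rho_J\}
$$
has probability at least $1-2\epsilon$. We claim that on this event $(\eta^{(j)},\rho_j)\in\mathcal R_n^\circ$ for all $j$. This is clear for $j=J$. If it holds for some $j\ge1$, then
$$
|\eta^{(j-1)}-\eta_0|\le An^{-1/2}+\rho_j+\sqrt d\,\rho_{j-1}\le L\rho_{j-1},
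$$
which proves the claim.

At $j=0$ we obtain $\sqrt n|\theta^{(0)}-\theta_0-S_n|\le\Xi_n$ on the same event. Since $\epsilon$ is arbitrary, $\theta^{(0)}-\theta_0=S_n+o_p(n^{-1/2})$. Averaging over the two halves and applying the central limit theorem proves (3.1).

For the covariance estimator, write
$$
\|\tilde w\bar h\tilde\varepsilon-wh\varepsilon\|_n\le C\bar\rho^{-1}\|\tilde\varepsilon-\varepsilon\|_n+\|(\tilde w\bar h-wh)\varepsilon\|_n .
$$
The first term is $o_p(1)$ by Theorem 3.1. Projection onto a ball is a contraction, so
$$
\|\bar h-h\|_n\le\|\hat h-h\|_n+\|h1(|h|>1/\bar\rho)\|_n=o_p(1)
$$
uniformly on $\mathcal R_n$. At each of the boundedly many points of $\mathcal R_n^\circ$ with $j=0$, the square of the second term therefore has conditional expectation $o_p(1)$ given $\mathcal F$. Hence $\hat\Sigma\to\Sigma$ in probability, and Lemma A.4 gives $\hat\Omega\to\Omega$. ∎

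**Proof of Theorem 3.3.** (i) By Lemma A.1(i), the regression function of (3.2) is differentiable in $L_2(P)$ at $t=0$, with derivative $D-\pi_{\eta_0}$. As the errors are normal, the submodel is differentiable in quadratic mean. Its score is $w\varepsilon(D-\pi_{\eta_0})$, and its information is
$$
\Omega_\pi=Ew(D-\pi_{\eta_0})(D-\pi_{\eta_0})^T.
$$

Let a regular estimator have limit law $Q$. If $\Omega_\pi v=0$ for some $v\ne0$, the sample laws at $t=0$ and $t=v/\sqrt n$ merge in total variation. Then $Q$ would be invariant under translation by $v$, which is impossible. So $\Omega_\pi$ is nonsingular. The convolution theorem [24, Theorem 8.8] gives $Q=N(0,\Omega_\pi^{-1})*Q_\pi$ for some law $Q_\pi$.

Now let $\pi_{\eta_0}\to\Pi D$ in $L_2(P)$, so that $\Omega_\pi\to\Omega$. The characteristic function of $Q$ is bounded in modulus by $\exp(-u^T\Omega_\pi^{-1}u/2)$ and is close to one near $u=0$. Hence $\Omega_\pi^{-1}$ stays bounded, and $\Omega$ is nonsingular. Lévy's continuity theorem gives the asserted factorization. The influence function in (3.1) has covariance $I$ with each of the scores above, so Le Cam's third lemma gives the regularity of $\hat\theta$.

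(ii) Put $p_0=2/3$ and, for $j\ge1$,
$$
p_j=4^{-j},\qquad t_j=(4^j/j^2)^{1/r},\qquad c_j=p_jt_j^2/p_0=\tfrac32\,4^{-j(1-2/r)}j^{-4/r}.
$$
Since $t_j\ge1$ and $r\ge2$, we have $c_j\le\frac32j^{-2}$. Let $N$, $S$ and $Z$ be independent, where $N=j$ with probability $p_j$, $S$ is a uniform random sign, and $Z$ is uniform on the unit disc. For an orthonormal basis $(e_j)$ of $L_2(\mathcal T)$, set
$$
(W,X)=S\Big(1,\sum_jc_je_j\Big)\ \text{ if }N=0,\qquad(W,X)=St_j(1,-e_j)\ \text{ if }N=j\ge1 .
$$
Then $E(|W|^r+\|X\|^r)<\infty$, both $W$ and $X$ are centered, and
$$
E(WX)=\sum_j(p_0c_j-p_jt_j^2)e_j=0.
$$

Thus $W$, the linear functionals of $X$, and the functions of $Z$ are mutually orthogonal. The identity in Assumption 4 therefore forces $\alpha=\alpha_0$ and $f(z^T\beta)=z_2$ on the disc, whence $\beta=\beta_0$. So Assumptions 1 to 4 hold. Also $h=(W,Z_1)^T$ and $\Omega=\operatorname{diag}(EW^2,1/4)$. The Cauchy–Schwarz inequality gives $E(|h|\,\|X\|)^{r/2}<\infty$.

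Define
$$
b_j=\sum_{1\le k<j}e_k-c_j^{-1}\Big(1+\sum_{1\le k<j}c_k\Big)e_j .
$$
Then $\|b_j\|\le C/c_j$, and $W+\langle b_j,X\rangle=0$ on $\{N<j\}$. For $\omega\in\{0,1\}^{\mathbb N}$, let
$$
(\alpha_\omega,a_\omega)=\sum_j\omega_jx_j(1,b_j),\qquad x_j=c_j/j^2 .
$$
The series converges absolutely in $\mathbb R\times L_2(\mathcal T)$.

Take $n_j=4^{j-1}$. The probability that some observation among the first $n_j$ has $N\ge j$ is at most $1/3$. Changing $\omega_j$ therefore changes the law of this sample by at most $1/3$ in total variation, while it changes $\alpha_\omega$ by $x_j$. Consequently, the two corresponding values of
$$
v_j(\omega)=\Pr\nolimits_\omega(|\check\alpha_{n_j}-\alpha_\omega|\ge x_j/2)
$$
sum to at least $2/3$.

Give $\omega$ the uniform product law. Then $Ev_j\ge1/3$ for all $j$, so $E\limsup_jv_j\ge1/3$ by Fatou's lemma. Hence some fixed $\omega$ has $\limsup_jv_j(\omega)\ge1/3$. Finally, $n_j^sx_j\to\infty$ whenever $s>1-2/r$. ∎

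From now on $P_n$ refers to the whole sample, and the conditions of Theorem 3.4 hold. For a nonrandom closed subspace $\mathcal G_n\subset\mathcal G$, let $\Gamma_n$ be the self-adjoint operator on $\mathcal G_n$ with $\langle f,\Gamma_nf\rangle=Ef(U)^2$. Put
$$
d_X=\operatorname{tr}K(K+\lambda)^{-1},\qquad d_U=\operatorname{tr}\Gamma_n(\Gamma_n+\tau)^{-1}.
$$
Since $K$ has finite trace, dominated convergence gives $d_X=o(1/\lambda)$ as $\lambda\to0$. Likewise, $d_U=o(1/\tau)$ as $\tau\to0$ when $\mathcal G_n=\mathcal G$.

**Lemma A.5.** *Suppose that $n\lambda\to\infty$, $n\tau/\log^2n\to\infty$ and $d_Xd_U=o(n)$. Put $C_0=2/(1-\varrho)$. With probability tending to one, every $\nu=(b,f)\in L_2(\mathcal T)\oplus\mathcal G_n$ satisfies*
$$
\langle b,Kb\rangle+\|f(U)\|_2^2\le C_0\{\|\nu_{\check\eta}\|_n^2+\lambda\|b\|^2+\tau\|f\|^2\}.
$$

**Proof.** Let $A^2=\langle b,(K+\lambda)b\rangle$ and $B^2=\|f(U)\|_2^2+\tau\|f\|^2$. All remainders below are uniform in $(b,f)$.

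First, $\varphi_R(x)=\min(x^2,R^2)$ is $2R$-Lipschitz and vanishes at zero. When $A\le1$, Assumption 6 gives $P\{\langle b,X\rangle^2-\varphi_R(\langle b,X\rangle)\}\le C/R^2$. Symmetrization and the contraction inequality [11, Theorem 4.12] give
$$
E\sup_{A\le1}|(P_n-P)\varphi_R(\langle b,X\rangle)|\le CR\sqrt{d_X/n}\to0,
$$
because $d_X\le\operatorname{tr}K/\lambda$. Since $R$ is arbitrary, $P_n\langle b,X\rangle^2\ge P\langle b,X\rangle^2-o_p(1)A^2$.

Second, cut $[-1,1]$ into $l=\lceil n/\log^2n\rceil$ intervals $I$, each containing $U$ with probability $1/l$. Chernoff's bound gives $\max_I|lP_n(U\in I)-1|=o_p(1)$. On each interval, let $\bar f$ equal the value of $f$ at the left endpoint. Then $|f-\bar f|^2\le2\int_If'^2$ on $I$. With probability tending to one, the empirical and population mean squares of $(f-\bar f)(U)$ are therefore at most $C\|f\|^2/l=o(1)B^2$. The two mean squares of $\bar f(U)$ agree up to a factor $1+o_p(1)$. Hence $P_nf(U)^2=Pf(U)^2+o_p(1)B^2$.

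Third, let $\Psi_X=(K+\lambda)^{-1/2}X$. Let $\Psi_U$ be $(\Gamma_n+\tau)^{-1/2}$ applied to the projection of $e^{-|U-\cdot|}$ onto $\mathcal G_n$. Then
$$
|(P_n-P)\langle b,X\rangle f(U)|\le AB\,\|(P_n-P)\Psi_X\otimes\Psi_U\|_{\rm HS}.
$$
Assumption 6 gives $E(\|\Psi_X\|^2\mid U)\le Cd_X$, and $E\|\Psi_U\|^2=d_U$. So the last norm has second moment at most $Cd_Xd_U/n\to0$.

These three bounds and the first inequality of Assumption 6 give
$$
\|\nu_{\eta_0}\|_n^2+\lambda\|b\|^2+\tau\|f\|^2\ge\{1-\varrho-o_p(1)\}(A^2+B^2).
$$
It remains to replace $\eta_0$ by $\check\eta$. Let $x=|\beta(\check\eta)-\beta_0|$, which is $O_p(n^{-1/2})$. Assumption 3 and the Dvoretzky–Kiefer–Wolfowitz inequality give $\sup_tP_n(|U-t|\le x)=O_p(n^{-1/2})$. Therefore
$$
\|f(U_{\check\eta})-f(U)\|_n^2\le x\int f'(t)^2P_n(|U-t|\le x)\,dt=O_p(n^{-1})\|f\|^2=o_p(1)B^2 .
$$
The triangle inequality completes the proof. ∎

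**Lemma A.6.** *Let $n\tau\ge1$. Let $\mathcal V=\mathcal V_1\oplus\mathcal V_2$, where the closed subspaces depend only on the covariates and $\dim\mathcal V_1=O_p(n\tau)$. Let $\hat\nu$ solve (2.5). Suppose that $\nu^*\in\mathcal V$ satisfies $\|\nu^*\|=O_p(1)$ and $\|(\nu^*-\nu_0)_{\check\eta}\|_n^2=O_p(\tau)$. Then there is $\nu\in\mathcal V$, with the same $\mathcal V_1$-component as $\hat\nu-\nu^*$, such that*
$$
\|\nu_{\check\eta}\|_n^2+\tau\|\nu\|^2=O_p(\tau).
$$

**Proof.** Give $\mathcal V$ the inner product $P_n\nu_{\check\eta}\nu'_{\check\eta}+\tau\langle\nu,\nu'\rangle$. Let $e_1,\dots,e_l$, with $l=\dim\mathcal V_1$, be an orthonormal basis of the orthogonal complement of $\mathcal V_2$. Let $\nu$ be the projection of $\hat\nu-\nu^*$ onto this complement. It has the required $\mathcal V_1$-component.

Put $R=\mu_0-W^T\hat\alpha-\nu^*_{\check\eta}$. Theorem 3.2 and Lemma A.1(i) give $\|R\|_n^2=O_p(\tau)$. By the normal equations, the $i$th coordinate of $\nu$ is $P_n(R+\varepsilon)(e_i)_{\check\eta}-\tau\langle\nu^*,e_i\rangle$. Bessel's inequality yields
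$$
\|\nu_{\check\eta}\|_n^2+\tau\|\nu\|^2\le2\|R\|_n^2+2\tau\|\nu^*\|^2+2\sum_{i\le l}\{P_n\varepsilon(e_i)_{\check\eta}\}^2 .
$$
If $\check\eta$ is replaced throughout by a fixed lattice point, the last sum has expectation at most $Cl/n$ given the covariates. With probability arbitrarily close to one, $\check\eta$ belongs to a nonrandom set of boundedly many lattice points. Hence the sum is $O_p(\tau)$. ∎

**Proof of Theorem 3.4.** (i) Here $d_X\le Cm$, $m^2=o(n)$ and $\tau/\lambda=m^{1-2\gamma}$. With $\Delta=\hat K-K$, Assumption 6 gives
$$
E\|(K+\lambda)^{-1/2}\Delta(K+\lambda)^{-1/2}\|_{\rm HS}^2\le Cd_X^2/n\to0 .
$$
So, with probability tending to one, $|\langle b,\Delta b\rangle|\le\frac13\langle b,(K+\lambda)b\rangle$ for all $b$. On that event,
$$
\lambda\|b\|^2\le2\langle b,Kb\rangle\quad(b\in\hat{\mathcal A}_\lambda),\qquad\langle b,Kb\rangle\le2\lambda\|b\|^2\quad(b\perp\hat{\mathcal A}_\lambda). \tag{A.10}
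$$
By the min–max principle, $\dim\hat{\mathcal A}_\lambda\le\#\{j:\lambda_j\ge\lambda/2\}\le Cm$.

Let $\hat Q$ be the projection onto the orthogonal complement of $\hat{\mathcal A}_\lambda$. If $\lambda_j\ge2\lambda$, the identity $(\lambda_j-\hat K)\hat Q\phi_j=-\hat Q\Delta\phi_j$ gives $\|\hat Q\phi_j\|\le2\|\Delta\phi_j\|/\lambda_j$. Also, $E\|\Delta\phi_j\|^2\le E(\xi_j^2\|X\|^2)/n\le C\lambda_j/n$. Hence
$$
\|\hat Qa\|^2\le2\|a\|^2\sum_{\lambda_j\ge2\lambda}\|\hat Q\phi_j\|^2+2\sum_{\lambda_j<2\lambda}a_j^2=O_p(\tau/\lambda). \tag{A.11}
$$

In particular, $\|\langle\hat Qa,X\rangle\|_n^2\le\lambda\|\hat Qa\|^2=O_p(\tau)$. Lemma A.6 therefore applies with $\mathcal V_1=\hat{\mathcal A}_\lambda$ and $\nu^*=(a-\hat Qa,g)$. The first component of the resulting $\nu$ is $b=\hat a-a+\hat Qa\in\hat{\mathcal A}_\lambda$.

Apply Lemma A.5 with $\mathcal G_n=\mathcal G$ and with $\lambda/(4C_0)$ in place of $\lambda$. Its conditions hold because $n\lambda=m^{2\gamma}$, $n\tau=m$ and $d_Xd_U=o(m/\tau)=o(n)$. Using (A.10), we obtain
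$$
\langle b,Kb\rangle\le O_p(\tau)+\tfrac14\lambda\|b\|^2\le O_p(\tau)+\tfrac12\langle b,Kb\rangle .
$$
Thus $\langle b,Kb\rangle=O_p(\tau)$ and $\|b\|^2=O_p(\tau/\lambda)$. By (A.10) and (A.11), the same two bounds hold for $\hat Qa$. This proves (i).

(ii) There is $g_k\in\mathcal S_k$ with $|g_k-g|\le Ck^{-p}$ and $|g_k'|\le C$ on $[-1,1]$. For $p>1$ this follows from [19, Corollary 6.21], and for $p=1$ from linear interpolation. Since $k^{-2p}\asymp\tau$, Lemma A.6 applies with $\mathcal V_1=\mathcal S_k$ and $\nu^*=(a,g_k)$.

Lemma A.5 applies with $\mathcal G_n=\mathcal S_k$ and $\lambda=\tau$, because $d_U\le\dim\mathcal S_k\le Ck$ and $d_X=o(n/k)$. The two lemmas give
$$
\|(\hat g-g_k)(U)\|_2^2+\tau\|\hat g-g_k\|^2=O_p(\tau).
$$
This proves (ii), and shows that $\|\hat g\|=O_p(1)$.

(iii) By Lemma A.1(i), $\|\hat g(U_{\check\eta})-\hat g(U)\|_2=O_p(n^{-1/2})$. Also $\|W^T(\hat\alpha-\alpha_0)\|_2=O_p(n^{-1/2})$. Combining these bounds with (i) and (ii) proves (iii). ∎
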